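\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\bH{\mathbf H}\def\cH{\mathcal H}\def\cN{\mathcal N}\def\cB{\mathcal B}
\def\cE{\mathcal E}\def\cI{\mathcal I}\def\cM{\mathcal M}
\def\ri{{\rm i}}\def\rd{{\rm d}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\large\bf Action-angle variables for the elliptic Calogero--Moser systems\\ of all reduced root systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct action-angle variables for the real elliptic Calogero--Moser system of any reduced irreducible root system, for all positive couplings and all rectangular period lattices. The entire set on which the integrals are independent is one action-angle chart, and the actions fill a shifted Weyl chamber that does not depend on the periods. The actions extend continuously to the whole phase space. The chart extends to a global $\C^n$ model away from a set of boundary action values of codimension at least two. This set is empty below a threshold value of the nome, with no restriction on the energy. The proof uses no spectral curve and treats the exceptional types together with the classical ones. It combines Hermitian Dunkl matrices with an adiabatic variation of the imaginary period.
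\end{abstract}

\tableofcontents

\section{Introduction}

Liouville integrability gives action-angle variables near each compact regular level set. It does not say where the singular level sets lie, whether the local charts fit together, or which values the actions take. For many-body systems of Calogero--Moser type these global questions are the substance of Ruijsenaars duality, because the range of the actions is the configuration space of the dual system.

Ruijsenaars answered them for the non-elliptic systems of type $\mathrm A_n$ \cite{R1,R3}; see also \cite{FA,LMRS}. Pusztai treated the hyperbolic $\mathrm{BC}_n$ system \cite{Pu}. Feh\'er and G\"orbe \cite{FG} showed that the actions of the trigonometric $\mathrm{BC}_n$ system fill a Weyl chamber with thick walls, and completed the resulting chart to $\C^n$. A deformation of their result is in \cite{FM}. In these works the actions are eigenvalues of a finite matrix.

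For elliptic potentials the actions are transcendental periods. In type $\mathrm A_n$ they can be studied on Krichever's spectral curve \cite{Kr,KP,DP}, much as for the periodic Toda lattice \cite{HK}. For general root systems, integrability and Lax pairs are known \cite{DP2,EFMV,Ch}, and there is a description by Hitchin systems \cite{HM}. We know of no description of the real Liouville foliation in this generality. Our goal is to give one.

Let $R$ be a reduced irreducible root system in a Euclidean space $V$ of dimension $n$. We write $W$ for its Weyl group, $\alpha_j$ for the simple roots, $\omega_j$ for the fundamental weights, and $Q^\vee\subset P^\vee$ for the coroot and coweight lattices. Fix $W$-invariant couplings $g_\alpha>0$. For $T>0$ put $\Gamma=2\pi\Z+\ri T\Z$, and let $\wp$ be the Weierstrass function of $\Gamma$ plus $\frac1{12}$. Then $\wp(z)\to1/(4\sin^2\frac z2)$ as $T\to\infty$. The Hamiltonian is
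\begin{equation}\label{H}
H=\tfrac12|p|^2+U(x),\qquad U(x)=\tfrac12\sum_{\alpha>0}g_\alpha^2|\alpha|^2\wp(\ip\alpha x),
\end{equation}
on the cotangent bundle of the alcove,
\begin{equation}
M=\{(x,p)\in V\times V\mid 0<\ip\alpha x<2\pi\ \text{ for all }\alpha>0\},
\end{equation}
with symplectic form $\rd\theta$, where $\theta=\ip p{\rd x}$. The vector of actions will range over
\begin{equation}
C=\{a\in V\mid I_j:=\ip{\alpha_j^\vee}a-g_{\alpha_j}\ge0,\ j=1,\dots,n\}.
\end{equation}
This chamber has vertex $\rho=\sum_jg_{\alpha_j}\omega_j$, and we denote its interior by $C^\circ$. The angles will range over $\T=V/2\pi Q^\vee$.

Our main results are Theorems \ref{main} and \ref{global}. The first identifies the regular set of the system with $C^\circ\times\T$ for every $T$. The second extends the identification over the boundary of $C$, to $\C^n$ with $I_j=|z_j|^2$, except possibly over a closed set $\cE_T\subset\partial C$ of dimension at most $n-2$. We prove that $\cE_T$ is empty for all $T$ above a threshold. We do not prove that it is empty for every $T$. Theorem \ref{main} has no such limitation.

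The method is as follows. The Dunkl matrices of the dual root system show that every complex level set has only real points above certain real subspaces of positions. For large $T$ we find the connected components of the real locus on which these points lie. We then decrease $T$ at fixed actions. Paths joining different components provide $n$ independent actions that stay analytic. A differential equation in $T$ then controls the remaining periods and keeps the level set from degenerating. This can fail only at non-reduced level sets, which are too rare to obstruct the argument.

Section 2 sets up the Lax matrices and the complex level sets. Section 3 describes the system for large $T$. Section 4 contains the continuation in $T$ and the main theorems. Section 5 gives some consequences, and two lemmas of subanalytic geometry are proved in the appendix.

\section{Preparations}

\subsection{Lax matrices and level sets}

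Let $\vartheta$ be the odd theta function with simple zeros on $\Gamma$, with $\vartheta(z+2\pi)=-\vartheta(z)$ and $\vartheta(z+\ri T)=-e^{T/2-\ri z}\vartheta(z)$. We use
\begin{equation}\label{sig}
\sigma_\mu(z)=\frac{\vartheta(z-\mu)\vartheta'(0)}{\vartheta(z)\vartheta(-\mu)}
=\tfrac12\cot\tfrac z2-\tfrac12\cot\tfrac\mu2+2\sum_{l,m\ge1}e^{-lmT}\sin(lz-m\mu),
\end{equation}
where the series converges for $|\Im z|,|\Im\mu|<T$. It satisfies
\begin{equation}\label{ids}
\begin{gathered}
\sigma_\mu(z)=-\sigma_z(\mu)=-\sigma_{-\mu}(-z),\qquad \sigma_\mu(z)\sigma_\mu(-z)=\wp(\mu)-\wp(z),\\
\sigma_{\mu+\ri T}(z)=e^{\ri z}\sigma_\mu(z),\qquad \partial_T\sigma=-\partial_z\partial_\mu\sigma .
\end{gathered}
\end{equation}
Scalar products, and the notation $|p|^2$, are extended bilinearly to $V_\C$. The hypersurfaces $\ip\alpha x\in\Gamma$ are called walls. For a spectral parameter $\lambda\in V_\C$, define a $V_\C$-valued matrix $L=L(x,p;\lambda)$, acting on functions on $W$, by
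\begin{equation}\label{L}
(L\psi)(w)=wp\,\psi(w)+\ri\sum_{\alpha>0}g_\alpha\alpha\,\sigma_{\ip{\alpha^\vee}\lambda}(\ip\alpha{wx})\,\psi(s_\alpha w).
\end{equation}
Its components are $L_\xi=\ip\xi L$.

The \emph{dual root system} $R^\vee$ carries the couplings defined by $g^\vee_{\alpha^\vee}\alpha^\vee=g_\alpha\alpha$. Its objects are marked by $\vee$, and its position and momentum are called $(\lambda,k)$. Both systems have the same chamber $C$. Every statement below is proved for both.

We quote two results.

(I) The $L_\xi$ commute, being classical limits of the commuting elliptic Dunkl operators \cite{BFV}. Along the flow of $H$ one has $\dot L=[B,L]$ \cite{Ch}, where
\[
(B\psi)(w)=-\tfrac\ri2\sum_{\alpha>0}g_\alpha|\alpha|^2\sigma'_{\ip{\alpha^\vee}\lambda}(\ip\alpha{wx})\,\psi(s_\alpha w).
\]

(II) There is a Poisson commutative algebra $\cI\ni H$ of functions that are polynomial in $p$, meromorphic in $x$ with poles only on the walls, and invariant under $W$ and $\Gamma\otimes P^\vee$. Their leading terms in $p$ are exactly the homogeneous $W$-invariant polynomials \cite[Section 3]{EFMV}. For each $f^\vee\in\cI^\vee$,
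\begin{equation}\label{dual}
f^\vee(\lambda,L(x,p;\lambda))=f(x,p)\,\mathbf 1,
\end{equation}
where $f\in\cI$ has the same leading term, and $H^\vee$ corresponds to $H$ \cite[Proposition 5.1]{Ch}.

Replace $w$ by $w^{-1}$ in the eigenvalue equation and use $\sigma_\mu(z)=-\sigma_z(\mu)$. This shows that $k$ is a joint eigenvalue of $L(x,p;\lambda)$ if and only if $p$ is a joint eigenvalue of $L^\vee(\lambda,k;x)$. Hence the maps $\cI^\vee\to\cI$ and $\cI\to\cI^\vee$ are inverse to each other. For large regular $p$ the joint eigenvalues of $L$ are distinct. So by \eqref{dual} and continuity they are always all the $|W|$ solutions $k$, with multiplicity, of the equations $f^\vee(\lambda,k)=f(x,p)$.

Fix $y\in V$ with $0<\ip\alpha y<\frac12$ and $0<\ip{\alpha^\vee}y<\frac12$ for $\alpha>0$, and put $x_T=\ri Ty$. Let $P=(P_1,\dots,P_n)$ be real homogeneous generators of the $W$-invariant polynomials, with $P_1=\frac12|p|^2$. As generators of $\cI$ we take
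\begin{equation}\label{Hi}
H_i=|W|^{-1}\operatorname{tr}P_i(L(x,p;x_T)),\qquad \bH=(H_1,\dots,H_n).
\end{equation}
Here $H_1-H$ is a constant that tends to $0$ as $T\to\infty$. The corresponding generators of $\cI^\vee$ form $\bH^\vee$. Both depend holomorphically on $T$. By \eqref{ids} they commute with complex conjugation and are even in the position. The map $\bH$ is proper on $M$, because $H$ is. We write
\[
\cM=(0,\infty)\times M,\qquad \cH(T,m)=(T,\bH(m)).
\]

Let $Y_h$ be the complex level set $\bH=h$. Its $|W|$ points over a position $x$ off the walls are called \emph{sheets}. They are the joint eigenvalues of $L^\vee(\lambda,k;x)$, for any $(\lambda,k)\in Y_h^\vee$.

\begin{lemma}\label{herm}
Let $x$ be off the walls, with $\Re x\in\pi P^\vee$. If $h\in\bH^\vee(M^\vee)$, then all sheets of $Y_h$ over $x$ are real. If $h$ is an interior point of $\bH^\vee(M^\vee)$, then they are distinct.
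\end{lemma}

\begin{proof}
For $(\lambda,k)\in M^\vee$ and real $\xi$, the matrix $L^\vee_\xi(\lambda,k;x)$ is Hermitian by \eqref{ids}. This gives the first claim.

The second is the principle that real fibered maps are unramified \cite{KS}. Let $p_0$ be a sheet. For $h'$ near $h$, let $\phi(h')$ be the sum of $|p-p_0|^2$ over the sheets of $Y_{h'}$ near $p_0$. This function is holomorphic, is non-negative for real $h'$, and vanishes at $h$. Hence it vanishes to second order. So $|p-p_0|\le c\,|\bH(x,p)-h|$ for real $p$ near $p_0$, and $\partial\bH/\partial p$ is invertible at $p_0$.
\end{proof}

Let $\cN_T\subset\C^n$ be the set of $h$ for which $Y_h$ or $Y_h^\vee$ has a multiple sheet over \emph{every} position. It is defined by the identical vanishing of a discriminant, so it is algebraic. The union $\cN=\bigcup_T\{T\}\times\cN_T$ is analytic. We use the same symbols for the real points of these sets.

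\begin{lemma}\label{codim}
The set $\cN_T$ has codimension at least two.
\end{lemma}

\begin{proof}
Suppose that $Y_h$ has multiple sheets everywhere for all $h$ in a hypersurface. Fix $\lambda$, and pull the hypersurface back by the finite map $k\mapsto\bH^\vee(\lambda,k)$. If $k\to\infty$ in a regular direction, then the sheets $wk+O(1)$ are distinct. So the cone at infinity of the pull-back contains a root hyperplane $\alpha^\perp$.

Let $k\to\infty$ on the pull-back, in the direction of a generic point of $\alpha^\perp$. If $\ip\alpha k$ is unbounded, then the sheets are again distinct along a subsequence. Otherwise we may assume that $\ip\alpha k$ converges. Then $L^\vee$ splits, up to $o(1)$, into widely separated $2\times2$ blocks indexed by the cosets $\{w,ws_\alpha\}$. By \eqref{ids}, the discriminant of such a block is proportional to
\[
\ip\alpha k^2/|\alpha|^2+g_\alpha^2|\alpha|^2\big(\wp(\ip{\alpha^\vee}\lambda)-\wp(\ip{w\alpha}x)\big).
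\]
Its limit is non-zero for generic $x$, a contradiction.
\end{proof}

\subsection{Completion of the level sets}

Put $\mathbb A=V_\C/(\Gamma\otimes Q^\vee)$. Divide the complex phase space by $W$ and $\Gamma\otimes Q^\vee$. The map $(x,\bH)$ makes the quotient a branched cover of degree $|W|$ of the complement of the walls in $(\mathbb A/W)\times\C^n$.

Near a generic point of the wall $\ip\alpha x=0$, write $x=(s,x')$ and $p=(r,p')$, where $s,r$ are the components along $\alpha/|\alpha|$. Set
\begin{equation}\label{chart}
u=s^2,\qquad v=sr,\qquad \tilde u=r^2+g_\alpha^2/s^2,\qquad\text{so that}\qquad u\tilde u=v^2+g_\alpha^2 .
\end{equation}
This surface is the Calogero--Moser space of rank one. Together with $(x',p')$ it is a smooth symplectic chart, on which $H-\frac12(\tilde u+|p'|^2)$ is a holomorphic function of $(u,x')$. At $u=0$ we have $\dot u=2v\ne0$. The $H_i$ are constant along the flow, so they extend holomorphically across $u=0$.

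The pole of $L^\vee$ on the wall is simple and parallel to $\alpha$. Thus $p'$, $v$, and then $\tilde u$, are bounded when $h$ is bounded, and the chart is finite over the base. All other walls are translates of these by $\Gamma\otimes P^\vee$.

Let $X$ be the normalization of $(\mathbb A/W)\times\C^n$ in the above cover, formed in the family over $T$. Over generic points of the walls it is given by the charts \eqref{chart}. The fibre $F_h$ of $X\to\C^n$ is compact, and each of its irreducible components maps onto $\mathbb A/W$. The Hamiltonian vector fields of the $H_i$ are holomorphic outside codimension two, so they extend to $X$. They define an action of the group $\C^n$ of times $t$ on each $F_h$.

A point of $Y_h$ is \emph{regular} if $\rd\bH$ has rank $n$ there. Simple sheets are regular. The elements of the stabilizer of a regular point are called \emph{periods}. We use two standard facts.

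\begin{itemize}
\item[(P1)] Let $\delta$ be a loop in $F_h$ consisting of regular points off the walls. Then $b_\delta=\oint_\delta\theta$ is a holomorphic function of nearby $(T,h)$, and $\rd_hb_\delta=\oint_\delta\rd t$ is a period.
\item[(P2)] Along a local section through a regular point, periods persist holomorphically, and the non-zero ones are bounded away from $0$. Hence a convergent sequence of $\R$-independent tuples of periods has an $\R$-independent limit. Otherwise some non-trivial integer combination would be arbitrarily short.
\end{itemize}

We call $F_h$ \emph{smooth} if it is a single orbit $\C^n/\Lambda$. This is an open condition on $(T,h)$. On a smooth fibre $\theta$ is closed. Its poles lie on the divisor $D$ given by $u=0$, and its residues are the constants $\pm\ri g_\alpha/2$. So the class of $\delta$ in $\Lambda$ determines $b_\delta$ up to an additive constant.

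\subsection{Good values and lines}

For real $(T,h)$, the involution $\iota(x,p)=(-\bar x,\bar p)$ preserves $F_h$ and acts on times by $t\mapsto-\bar t$. Let $F_h$ be smooth, and put $\Lambda^+=\Lambda\cap\R^n$ and $\Lambda^-=\Lambda\cap\ri\R^n$. The Liouville tori in $M$ over $h$ are real orbits $\R^n/\Lambda^+$ in $F_h$.

Suppose that $\Lambda=\Lambda^+\oplus\Lambda^-$. If two $\iota$-fixed points differ by the time $t$, then $2\Re t$ is a well-defined element of $\Lambda^+/2\Lambda^+$. We call it their \emph{relative class}. It is locally constant on the fixed set. Real sheets over $\Re x\in\pi Q^\vee$ are $\iota$-fixed.

We call $(T,h)$ \emph{good} if $h\in\bH(M)\cap\bH^\vee(M^\vee)$ and the following conditions hold for $F_h$, as do their analogues for $F_h^\vee$. In (G2) and (G3) we take $0<\Im\ip\alpha x<T$ for all $\alpha>0$.

\begin{itemize}
\item[(G1)] The fibre is smooth and $\Lambda=\Lambda^+\oplus\Lambda^-$.
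\item[(G2)] All sheets over $\Re x=0$ have the same class, which we take as zero.
\item[(G3)] The classes of the sheets over $\Re x=\pi\alpha_j^\vee$, $j=1,\dots,n$, span $\Lambda^+/2\Lambda^+$.
\end{itemize}

Goodness persists along any path on which both fibres stay smooth. Indeed, $\bH$ and $\bH^\vee$ are proper submersions over such a path, so the number of Liouville tori is constant. The sheets in question remain real by Lemma \ref{herm}, and the splitting and the classes are discrete data.

Near a good point, the functions $b_\delta$ with $\delta\in\Lambda^+$ are the \emph{local actions}. Up to constants, they are integrals of $\theta$ over cycles of a Liouville torus. A basis of them, together with $T$, is a system of coordinates. A curve along which they are constant is called a \emph{line}. By the classical adiabatic theorem, the $T$-derivative of an action at fixed $m\in M$ has zero mean over the torus. So along a line
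\begin{equation}\label{adi}
\frac{\rd}{\rd T}f(T,h)=\big\langle\partial_T(f\circ\cH)\big\rangle
\end{equation}
for smooth $f$, where $\langle\cdot\rangle$ is the mean over the torus. In particular
\begin{equation}\label{en}
|\rd H/\rd T|\le c(T):=\sup_M|\partial_TU|.
\end{equation}
The singular part of $U$ does not depend on $T$. Hence $c$ is locally bounded, and it is $O(e^{-T})$ as $T\to\infty$.

\section{The nearly trigonometric picture}

For real $x$, let $L^\infty(x,p)$ be obtained from \eqref{L} by replacing $\sigma_\mu(z)$ with $\frac12\cot\frac z2+\frac\ri2$. By \eqref{sig},
\begin{equation}\label{unif}
L(x,p;\lambda)=L^\infty(x,p)+O(e^{-d})\qquad\text{if }\ d\le\Im\ip{\alpha^\vee}\lambda\le T-d\ \text{ for all }\alpha>0.
\end{equation}
The estimate is uniform in real $x$ and in $p$.

\begin{lemma}\label{lim}
The joint spectrum of $L^\infty(x,p)$ is an orbit $Wa^\infty$, and $\bH(x,p)\to P(a^\infty)$ locally uniformly as $T\to\infty$. The same holds for $L^{\vee\infty}$ and $\bH^\vee$.
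\end{lemma}

\begin{proof}
In $L(x_T,p;x_T)$, the function $\sigma$ tends to $0$ if $w^{-1}\alpha>0$ and to $\ri$ otherwise. So this matrix approaches a triangular matrix with diagonal $(wp)_w$. The same is true of $L^\vee$. Thus, if either of $Y_h,Y_h^\vee$ has a bounded sheet $a$ over $x_T$, then the sheets of both over $x_T$ are $Wa+o(1)$. By \eqref{Hi}, $h=P(a)+o(1)$. Now apply \eqref{unif} with $\lambda=x_T$, and its dual version.
\end{proof}

Fix a large $d$ and let $T\gg d$. Call $x$ \emph{deep} if every $\Im\ip\alpha x$ has distance at least $d$ from $T\Z$. Call $x$ an \emph{$\alpha$-crossing} if this holds for all roots other than $\pm\alpha$, and $\Re\ip\alpha x\in\pi+2\pi\Z$. In that case $\eta$ denotes the distance of $\Im\ip\alpha x$ from $T\Z$. Below, $\varepsilon$ is a quantity that becomes arbitrarily small when first $d$ and then $T$ are taken large.

\begin{lemma}\label{sheets}
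Let $h=P(a)$, with $a$ in a compact subset of $V_\C$. Up to errors $\varepsilon$, the sheets over a deep point are the $wa$. Over an $\alpha$-crossing, their components orthogonal to $\alpha$ are those of the $wa$, and
\begin{equation}\label{cross}
\ip{\alpha^\vee}p^2=\ip{\alpha^\vee}{wa}^2-g_\alpha^2/\cosh^2(\eta/2).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\lambda$ in the real dual alcove. The limit of $\bH^\vee(\lambda,\cdot)$ is a polynomial map with leading part $P$. So by Rouch\'e's theorem there is a bounded $k$ with $\bH^\vee(\lambda,k)=h$, and the spectrum of $L^{\vee\infty}(\lambda,k)$ is $Wa+o(1)$.

Using $W$ and $\Gamma\otimes P^\vee$, we may assume that $0\le\Im\ip\beta x\le T$ for all $\beta>0$. At a deep point, apply \eqref{unif} to $L^\vee$. At a crossing, the only term that violates \eqref{unif} is bounded and parallel to $\alpha$. This determines the components orthogonal to $\alpha$. Then $H_1=\frac12|a|^2$ gives \eqref{cross}.
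\end{proof}

Apply the dual version of Lemma \ref{sheets} to the level set of a point of $M$, with $\eta=0$ and $\Re\lambda$ in $\pi$ times the weight lattice. The sheets are real by Lemma \ref{herm}. Hence $|\ip{\alpha^\vee}{a^\infty}|\ge g_\alpha$ for all roots, and we may choose
\begin{equation}\label{inC}
a^\infty(m)\in C\qquad(m\in M).
\end{equation}

For $a\in C^\circ$ one has $|\ip{\alpha^\vee}a|>g_\alpha$ for all roots. So the $|W|$ model values in Lemma \ref{sheets} are distinct, and the right side of \eqref{cross} stays positive. The sheet close to $a$ at deep points therefore extends to a simple, periodic sheet over the connected set of all deep points and crossings. We call it the \emph{principal sheet}. Let $a(T,h)$ be its mean over $x_T+V$, and define $a^\vee(T,h)$ in the same way from $Y^\vee_h$. Both tend to $a$ as $T\to\infty$, uniformly in a complex neighbourhood of $a$.

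\begin{theorem}\label{base}
Let $K\subset C^\circ$ be compact. For large $T$, every $h\in P(K)$ is good, and it has exactly one Liouville torus in $M$. The functions $2\pi\ip\beta{a(T,h)}$, $\beta\in Q^\vee$, are the local actions, and $a(T,h)=a^\vee(T,h)$.
\end{theorem}

\begin{proof}
Enlarge $K$ so that it is connected and contains a neighbourhood of a large regular vector.

\emph{The lattice.} Use $a=P^{-1}(h)$ as the coordinate on the base, and let $t$ be the conjugate times. On the principal sheet $\rd t=(\partial p/\partial a)^\top\rd x$. By Cauchy's estimate, $\partial p/\partial a=\mathbf 1+O(\varepsilon)$ at deep points, and it is bounded at crossings.

Consider two deep points with real parts in $\pi P^\vee$ that are a bounded number of periods apart. They can be joined by a bounded number of segments of two kinds. The first kind are deep segments in real directions. The second kind are segments in imaginary directions that have $\Re x\in\pi P^\vee$ and consist of deep points and crossings. On the second kind the principal sheet is real, by symmetry and simplicity, so these segments contribute nothing to $\Re t$. Hence
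\begin{equation}\label{dt}
\Re\Delta t=\Re\Delta x+O(\varepsilon),\qquad \Im\Delta t=\Im\Delta x+O(\varepsilon T).
\end{equation}

The loops $\Delta x=2\pi\beta$ and $\Delta x=\ri T\beta$, $\beta\in Q^\vee$, thus give a lattice $\Lambda'$ of periods of rank $2n$. So the orbit of the principal sheet is compact. Every sheet over a deep $x$ is a $W$-translate of the principal sheet over some $wx$. The orbit therefore contains all these sheets, and it equals $F_h$.

The deep part of the principal sheet embeds in $F_h$. Its volume in $t$ is $1+O(\varepsilon)$ times the covolume of $\Lambda'$. Hence $\Lambda=\Lambda'$. This lattice is stable under $t\mapsto-\bar t$ and has no short vectors. By \eqref{dt}, the loops $2\pi\beta$ therefore give real periods and the loops $\ri T\beta$ give imaginary ones. This proves (G1) and identifies the local actions.

\emph{The classes.} By \eqref{dt}, the principal sheet over a deep point with $\Re x=\pi\beta$ has class $\beta\in Q^\vee/2Q^\vee$. This gives (G2) and (G3) at deep points. The proper map $\bH|_M$ is a submersion over the connected set $P(K)$. Its image meets $P(K)$, because $a^\infty=p+O(1)$ for fixed $x$ and large dominant $p$. So $P(K)\subset\bH(M)$, and likewise $P(K)\subset\bH^\vee(M^\vee)$. By Lemma \ref{herm} and continuity, (G2) and (G3) hold for all the required $\Im x$.

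\emph{The number of tori.} This number $N$ does not depend on $K$. Let $T\to\infty$ and use \eqref{inC}. The set $(a^\infty)^{-1}(\partial C)$ lies in a proper analytic subset of $M$. So $a^\infty$ sends the Liouville measure to $N(2\pi)^n\rd I$ on $C$. The limit of $H$ is $\frac12|a^\infty|^2$. Compare the volumes of its sublevel sets at high energy. The alcove has volume $(2\pi)^n\operatorname{covol}(Q^\vee)/|W|$, and $\rd I=\operatorname{covol}(Q^\vee)\,\rd^na$. This gives $N=1$.

\emph{The equality $a=a^\vee$.} The heat equation in \eqref{ids} gives $\partial_TL_\xi=\partial_\xi B$, where $\partial_\xi$ differentiates in $\lambda$. This is the isomonodromy identity of \cite{Ta}.

For $\lambda\in x_T+V$, let $k(\lambda)$ be the principal joint eigenvalue of $L$. Let $\psi$ be the projection onto its eigenline of an eigenvector of $L^\infty$ with eigenvalue $a^\infty$. Let $\psi^*$ be the left eigenvector with $\psi^*\psi=1$. The Lax equation gives $\dot\psi=B\psi+\chi\psi$, with a scalar $\chi$ that is periodic in $\lambda$. Therefore
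\[
\partial_T\ip\xi k=\psi^*(\partial_\xi B)\psi=(\psi^*\partial_\xi\psi)^{\textstyle\cdot}-\partial_\xi\chi .
\]
The function $\psi^*\partial_\xi\psi$ does not depend on the choice of the eigenvector of $L^\infty$, so it is single-valued on the Liouville torus. Average over $\lambda$ and over the torus. By \eqref{adi}, $a^\vee$ is constant along the lines $a=\text{const}$. Since $a^\vee-a\to0$ along them as $T\to\infty$, the two agree.
\end{proof}

Thus every $a\in C^\circ$ labels a line, defined for large $T$, and this line is common to both systems.

\section{The elliptic picture}

\subsection{The action-angle chart}

\begin{theorem}\label{main}
For every $T>0$ there is a continuous proper surjection $a\colon M\to C$ with the following properties.
\begin{itemize}
\item[(i)] The set $M^\circ=a^{-1}(C^\circ)$ is dense. It is precisely the set on which $\rd H_1,\dots,\rd H_n$ are independent.
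\item[(ii)] There is a map $\varphi\colon M^\circ\to\T$ such that $(a,\varphi)\colon M^\circ\to C^\circ\times\T$ is a real-analytic diffeomorphism, with $\rd\theta=\rd\ip a{\rd\varphi}$.
\item[(iii)] On $M^\circ$ one has $\bH=h(T,a)$, where $h$ is real-analytic on $(0,\infty)\times C^\circ$. The map $h(T,\cdot)$ is a diffeomorphism onto the set of regular values in $\bH(M)$. The same function $h$ occurs for $R^\vee$.
\item[(iv)] The function $H-\frac12|a|^2$ is bounded on $M$.
\end{itemize}
\end{theorem}

We prove the theorem by continuing the lines of Theorem \ref{base} to all $T$.

\subsection{Continuation of the lines}

The first lemma is a general form of the renormalization group equation found for type $\mathrm A_n$ in \cite{DP}.

\begin{lemma}\label{rg}
Near a good point, let $J_1,\dots,J_n$ be a basis of local actions. For every loop $\delta$ in $F_h\setminus D$ there are constants $c_j$ such that
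\begin{equation}\label{RG}
\frac{\partial b_\delta}{\partial T}\Big|_{J}=\sum_jc_j\frac{\partial H}{\partial J_j}.
\end{equation}
\end{lemma}

\begin{proof}
Define $\kappa$ by $\sum_{\alpha>0}\ip\alpha x^2=\kappa|x|^2$, and put
\[
\Xi=\frac1\kappa\sum_{\alpha>0}\ip\alpha p\,\frac{\vartheta'}{\vartheta}(\ip\alpha x),\qquad \Theta=\ip p{\rd x}+\Xi\,\rd T .
\]
Under $x\mapsto x+\ri T\beta$ with $\beta\in P^\vee$, the first term of $\Theta$ gains $\ri\ip p\beta\rd T$ and the second loses the same amount. So $\Theta$ is a meromorphic form on the total space of the family $X$. The left side of \eqref{RG} equals $\oint_\delta\zeta$, where $\zeta$ is the restriction to $F_h$ of the contraction of $\rd\Theta$ with a lift of $\partial_T|_J$. The fibres are Lagrangian, so $\zeta$ does not depend on the lift.

Let $X_H$ be the Hamiltonian vector field of $H$. In the chart \eqref{chart} the form $\rd\ip p{\rd x}$ is holomorphic, and so is $\Xi-(2\kappa)^{-1}X_H\log u$. Let $\vartheta_D$ be a theta function on $\C^n$ with divisor $D$. Then
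\[
\zeta+(2\kappa)^{-1}\rd(X_H\log\vartheta_D)
\]
is holomorphic on $F_h$ outside codimension two. Hence it is a constant form.

Write $\vartheta_D(t+\delta)=\vartheta_D(t)\exp2\pi\ri(\ell_\delta(t)+\text{const})$, with $\ell_\delta$ linear. The integers $E(\delta,\delta')=\ell_\delta(\delta')-\ell_{\delta'}(\delta)$ represent the Chern class of $D$. Let $\delta_j\in\Lambda^+$ correspond to $J_j$, so that $X_H=\sum_j\nu_j\delta_j$ with $\nu_j=\partial H/\partial J_j$. The integral of $\rd(X_H\log\vartheta_D)$ over $\delta$ is
\[
2\pi\ri\sum_j\nu_j\big(E(\delta,\delta_j)+\ell_{\delta_j}(\delta)\big).
\]
Thus
\[
\oint_\delta\zeta=-\frac{\pi\ri}\kappa\sum_j\nu_jE(\delta,\delta_j)+\ell(\delta)
\]
for some $\C$-linear function $\ell$.

For $\delta=\delta_i$ the left side vanishes, because $J_i$ is held fixed. Moreover $E(\delta_i,\delta_j)=0$, since a Liouville torus carries $\Lambda^+$ and does not meet $D$. Hence $\ell=0$.
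\end{proof}

\begin{lemma}\label{ext}
Let $(T_*,h_*)\notin\cN$ be a limit of good points. There are holomorphic functions $f_1,\dots,f_n$ near $(T_*,h_*)$ that form, together with $T$, a system of coordinates. At every nearby good point, the local actions are rational combinations of the $f_j$ plus constants.
\end{lemma}

\begin{proof}
The discriminant of $Y_{h_*}$ does not vanish identically. So we can choose points $x^{(0)}$ and $x^{(j)}$ as in (G2) and (G3) over which the sheets are simple. These sheets are real, being limits of real sheets. Join $x^{(0)}$ to each $x^{(j)}$ by a path that avoids the walls and the branch locus. For each lift $\gamma$ of one of these paths, $\delta=\gamma-\iota\gamma$ is a loop of regular points in $F_{h_*}$. By (P1), $b_\delta$ is holomorphic near $(T_*,h_*)$.

At a nearby good point, the period of $\delta$ is $2\Re\int_\gamma\rd t\in\Lambda^+$. By (G2), it represents the class of the endpoint of $\gamma$, whichever sheet $\gamma$ starts from. Every sheet over $x^{(j)}$ is such an endpoint. By (G3), these periods span $\Lambda^+$ modulo $2$, so they generate a subgroup of finite index.

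A linear relation among the $b_\delta$ that holds near one good point holds identically. So we can select $n$ of them that work at all nearby good points. Their $h$-differentials are real periods, and they remain independent at $(T_*,h_*)$ by (P2).
\end{proof}

\begin{prop}\label{end}
Suppose that a line consists of good points for $T>T_*>0$. Then it has a limit $(T_*,h_*)$. If the limit is not in $\cN$, then it is good, and the line continues below $T_*$.
\end{prop}

\begin{proof}
By \eqref{en}, the tori of the line stay in a compact subset of $M$ as $T\downarrow T_*$. By \eqref{adi}, $h$ has bounded derivative there, so it converges.

Suppose that the limit is not in $\cN$. By Lemma \ref{ext}, $T$ and the actions $J$ of the line are coordinates on a polydisc around it. The right side of \eqref{RG} is holomorphic on this polydisc. Choose loops representing a basis of $\Lambda$ at a point of the line in the polydisc. Integrating \eqref{RG} in $T$ extends their functions $b_\delta$ holomorphically to a neighbourhood of the rest of the line, including its limit.

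Take a local section through a simple sheet of $Y_{h_*}$. By the identity theorem the vectors $\rd_hb_\delta$ are periods along this section. They form a basis of $\Lambda$ for $T>T_*$. By (P2) they remain $\R$-independent at $T_*$, so the orbit of the section at $T_*$ is compact.

For $T>T_*$, every sheet is reached from the section in a bounded time. Passing to the limit, the compact orbit contains all sheets over a generic $x$. It is therefore all of $F_{h_*}$. The same argument applies to $F^\vee_{h_*}$, because the two systems have the same lines. Both fibres are smooth, so goodness persists.
\end{proof}

\subsection{Density properties}

A line \emph{survives} if it consists of good points for all $T>0$. Distinct lines do not meet, and each point of a line carries exactly one torus. On these tori the Liouville measure is $\rd I$ times a Haar measure of mass $(2\pi)^n$.

\begin{prop}\label{dense}
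The line labelled by $a$ survives for almost every $a\in C^\circ$. For each $T$, the tori of the surviving lines fill a subset of $M$ of full measure.
\end{prop}

\begin{proof}
Fix a compact set $K\subset C^\circ$ and an interval $[T_1,T_2]\subset(0,\infty)$, with $T_2$ so large that the lines labelled by $K$ are good for $T\ge T_2$. By \eqref{en}, their tori over this interval lie in a compact set $M_1\subset M$. Finitely many values of the discriminants give a real-analytic function $\phi\ge0$, defined near $\cH([T_1,T_2]\times M_1)$, whose zero set is $\cN$.

Let $\chi$ be a smooth non-decreasing function that equals $0$ near $0$ and $1$ on $[1,\infty)$. Put $\chi_s=\chi(\phi/s)$. For small $s>0$, this equals $1$ on all our lines at $T_2$. By Proposition \ref{end}, a line that ends in $[T_1,T_2]$ ends in $\cN$, so $\chi_s$ has variation at least $1$ along it. By \eqref{adi}, the measure of the labels of such lines is at most
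\begin{equation}\label{flux}
(2\pi)^{-n}\int_{M_1}\int_{T_1}^{T_2}\big|\partial_T(\chi_s\circ\cH)\big|\,\rd T\,\rd m .
\end{equation}

The map $\bH$ is finite in $p$. So by Lemma \ref{codim}, $\cH^{-1}(\cN)$ has codimension at least two in $\cM$, and its projection to $M$ is a null set. For $m$ outside this projection, the inner integral in \eqref{flux} vanishes for small $s$. It is also bounded uniformly in $s$ and $m$. Indeed, by subanalytic finiteness, $T\mapsto\phi(\cH(T,m))$ has a bounded number of intervals of monotonicity. So \eqref{flux} tends to $0$, which proves the first claim.

Let $M_T^\dagger$ be the complement of the surviving tori. Its Gibbs mass is
\[
Z(T)=\int_{M_T^\dagger}e^{-H}=\int_Me^{-H}-(2\pi)^n\int_{C^\circ}e^{-H(T,a)}\,\rd I .
\]
By \eqref{adi}, $Z'=-\int_{M_T^\dagger}e^{-H}\partial_TU$, so $|Z'|\le c(T)Z$. Integrating \eqref{en} gives
\begin{equation}\label{bd}
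\big|H(T,a)-\tfrac12|a|^2\big|\le\int_T^\infty c .
\end{equation}
As $T\to\infty$, both terms in $Z$ therefore tend to $(2\pi)^n\int_Ce^{-|a|^2/2}\rd I$; for the first term we use the volume computation in Theorem \ref{base}. Since $c$ is integrable at infinity, Gronwall's inequality gives $Z\equiv0$.
\end{proof}

It follows that $\bH(M)$ is the closure of the set of values on surviving lines. The same is true of $\bH^\vee(M^\vee)$, so the two images are equal. Call this set $\cB_T$, and put $\cB=\bigcup_T\{T\}\times\cB_T$. Lemma \ref{herm} gives the key fact
\begin{equation}\label{int}
\cN_T\text{ does not meet the interior of }\cB_T.
\end{equation}

Lemma \ref{ext} now applies at every point of $\cB\setminus\cN$. So the function $a$ of Theorem \ref{base} can be continued analytically along all paths in $\cB\setminus\cN$, and $(T,a)$ are always local coordinates. By Lemma \ref{mono}, this gives a single-valued real-analytic function $a$ on $\cM\setminus\cH^{-1}(\cN)$. On the tori of a surviving line it equals the label of the line.

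\subsection{Proof of Theorem \ref{main}}

Fix $T$, and let $M'=M\setminus\bH^{-1}(\cN_T)$. This set is open, dense and connected. The flows of the $I_j$ preserve $\bH$, so they are complete on $M'$. They are $2\pi$-periodic on the surviving tori, hence on all of $M'$. We obtain an effective Hamiltonian action of $\T$ on $M'$ with moment map $a$. By density, $a(M')\subset C$.

By Lemma \ref{cont}, $a$ extends continuously to $M$. Now \eqref{bd} gives (iv), so $a$ is proper. Its image is closed and dense in $C$, and hence equals $C$.

We use the local normal form of toric actions. A small invariant neighbourhood of an orbit is mapped by $a$ onto a neighbourhood of the apex in a unimodular cone. The non-free orbits go to the boundary of that cone. Proposition \ref{dense} has the following consequence, because each label belongs to only one surviving torus.

\begin{itemize}
\item[$(*)$] The $a$-images of two disjoint invariant open subsets of $M'$ have no open set in common.
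\end{itemize}

\emph{Step 1: all orbits of $M'$ over $C^\circ$ are free.} Otherwise the normal form provides a piece $\Pi\subset C^\circ$ of a hyperplane that is a facet of a local image. Let $\beta\in Q^\vee$ be its primitive inward normal. Choose $a_0\in\Pi$ outside the following sets:
\begin{itemize}
\item the set $a(\bH^{-1}(\cN_T))$;
\item the local faces of codimension at least two;
\item the local facets that are not parallel to $\Pi$.
\end{itemize}
This is possible by Lemma \ref{cont}, since countably many local models cover $M'$.

Approach $a_0$ from the outer side of $\Pi$ by labels of surviving tori. By properness, these tori accumulate at a point $m$ with $a(m)=a_0$. This point lies in $M'$, and it is not on the orbit we started from. By $(*)$ and the choice of $a_0$, its local image is a half-space with inward normal $-\beta$.

The free orbits form a connected set. So the Maslov index of the circle generated by $\beta$ is the same on all of them. Near a facet, the normal form shows that the circle generated by the inward normal has index $2$, with a fixed sign convention. Then $\beta$ and $-\beta$ both have index $2$, which is impossible.

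\emph{Step 2: $a^{-1}(C^\circ)\subset M'$.} Suppose that $a(m)\in C^\circ$ and $h_0=\bH(m)\in\cN_T$. By Lemma \ref{cont}, $a$ takes countably many values on $\bH^{-1}(h_0)$. Choose an open ball $K$ around $a(m)$, with closure in $C^\circ$, whose boundary avoids these values. The compact set $\bH(a^{-1}(\partial K))$ misses some ball $K'$ around $h_0$.

Consider the intersection of $\bH(a^{-1}(K))$ with the connected set $K'\setminus\cN_T$. It is non-empty by density, and it is relatively closed by the choice of $K'$. It is open by Step 1, because $a$ and $\bH$ have the same critical points on $M'$. Hence $K'\subset\cB_T$, which contradicts \eqref{int}.

\emph{Step 3: conclusion.} By Steps 1 and 2 and by $(*)$, the map $M^\circ\to C^\circ$ is a real-analytic principal $\T$-bundle with Lagrangian fibres. The base is convex, so there is a real-analytic Lagrangian section. This defines $\varphi$ and proves (ii).

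Since $(T,a)$ are local coordinates, $\bH=h(T,a)$ with $h$ analytic, and $h(T,\cdot)$ is a local diffeomorphism. The values on surviving lines are dense in $\cB_T$, and each has only one torus. Therefore $h(T,\cdot)$ is injective, and its image is disjoint from $\bH(M\setminus M^\circ)$. The lines are common to $R$ and $R^\vee$, so $h$ is too.

Finally, suppose that $\rd\bH$ has rank $n$ at $m$. Then $\bH(m)$ is interior to $\cB_T$, so $m\in M'$ by \eqref{int}. Thus $a$ is a submersion at $m$, and $a(m)\in C^\circ$. This proves (i) and (iii). \qed

\subsection{Global characterization of the phase space}

Equip $\C^n$ with the form $\ri\sum_j\rd z_j\wedge\rd\bar z_j$ and the moment map
\begin{equation}
\hat a(z)=\rho+\sum_{j=1}^n|z_j|^2\omega_j\in C .
\end{equation}

\begin{theorem}\label{global}
For every $T>0$ there is a closed set $\cE_T\subset\partial C$, of Hausdorff dimension at most $n-2$, such that $a$ is real-analytic on $M\setminus a^{-1}(\cE_T)$ and there is a symplectomorphism
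\[
\mathcal R\colon M\setminus a^{-1}(\cE_T)\longrightarrow\C^n\setminus\hat a^{-1}(\cE_T),\qquad \hat a\circ\mathcal R=a .
\]
There is $T_0=T_0(R,g)$ such that $\cE_T$ is empty for all $T\ge T_0$. For these $T$, the map $\mathcal R$ identifies the whole of $M$ with $\C^n$, and every $H_i$ is a function of $|z_1|^2,\dots,|z_n|^2$.
\end{theorem}

\begin{proof}
By Step 1, the local image at any orbit of $M'$ is a cone that lies in $C$ and has its boundary in $\partial C$. So it is a neighbourhood in $C$. By $(*)$, the map $a$ identifies $M'/\T$ with a relatively open set $C\setminus\cE_T\supset C^\circ$.

We also have $a^{-1}(C\setminus\cE_T)=M'$. Indeed, suppose that a point outside $M'$ had the same value of $a$ as an orbit in $M'$. The surviving tori near that point would then contradict $(*)$. Thus $\cE_T=a(\bH^{-1}(\cN_T))$, and Lemma \ref{cont} bounds its dimension.

By \cite{KL}, the symplectic toric manifolds with a given orbit space and a given induced moment map on it are classified by the second cohomology of the orbit space, with coefficients in $\Z^n\times\R$. The manifold with corners $C\setminus\cE_T$ is homotopy equivalent to its interior $C^\circ$. So this group vanishes, and $\mathcal R$ exists.

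By \eqref{inC}, the joint eigenvalues of $L^\infty$ are separated by a positive constant, uniformly on $M$. By \eqref{unif}, the commuting Hermitian family $L(x,p;x_T)$ converges to $L^\infty$ uniformly on $M$. So for $T\ge T_0$ it has simple joint spectrum at every point of $M$. The same holds for $L^\vee$ on $M^\vee$. Hence $\cN_T\cap\cB_T$ is empty and $M'=M$.
\end{proof}

\section{Discussion}

Theorem \ref{main} gives the action-angle dual of \eqref{H} on the phase space $C^\circ\times\T$. The positions of the dual system are the components of $a$, and its commuting Hamiltonians are the $W$-invariant elliptic functions of $x$. For $R=\mathrm C_n$, the limit $T\to\infty$ of \eqref{H} is the system of \cite{FG} with $\gamma_1=0$, up to rescaling. The chamber $C$ is then the chamber with thick walls found there. Our theorem shows that this chamber does not change under the elliptic deformation.

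Two further consequences concern the dynamics. First, the systems of $R$ and $R^\vee$ have the same Hamiltonians as functions of $a$. In particular, the elliptic $\mathrm B_n$ and $\mathrm C_n$ systems with dual couplings have the same frequencies. Second, the system satisfies the non-degeneracy hypothesis of the KAM theorem on almost every torus.

\begin{prop}
For every $T$, the Hessian of $H$ with respect to $a$ is non-degenerate on an open subset of $C^\circ$ of full measure.
\end{prop}

\begin{proof}
Let $\nu\in C^\circ$ be far from $\partial C$. By Theorem \ref{main}(iv), the function $H-\ip\nu a$ has a minimum in $C^\circ$. So the image of $\partial H/\partial a$ contains an open set. By Sard's theorem the Hessian determinant does not vanish identically, and it is analytic on the connected set $C^\circ$.
\end{proof}

We expect that $\cE_T$ is empty for every $T$. By the proof of Theorem \ref{global}, it would be enough to show that at each point of $M$ the Hermitian family \eqref{L} has simple joint spectrum for at least one $\lambda$, and the same for $R^\vee$.

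We have not treated the elliptic $\mathrm{BC}_n$ system with five independent couplings. Some restriction on the couplings is necessary there, because already in rank one its potential can have two wells.

\appendix
\section{Some technical details}

We use standard properties of subanalytic sets, namely Whitney stratification, Hardt's triviality theorem and uniform finiteness \cite{vdD}. We also use that Hausdorff limits in bounded subanalytic families are subanalytic \cite{LS}. Finally, integrals over such families are definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{CM}, and hence are piecewise $C^1$.

\begin{lemma}\label{mono}
The continuation of $a$ to $\cM\setminus\cH^{-1}(\cN)$ has no monodromy.
\end{lemma}

\begin{proof}
The manifold $\cM$ is simply connected, and $\cH^{-1}(\cN)$ has codimension at least two. So it suffices to consider a small loop around a generic point of a stratum of dimension $2n-1$.

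The fibres of $\cH$ have dimension at most $n$, and $\dim\cN\le n-1$. So the image of this point is a generic point of an $(n-1)$-dimensional stratum of $\cN$, in a Whitney stratification of $(0,\infty)\times\R^n$ compatible with $\cB$ and $\cN$. Near it, $\cB$ is topologically the product of the stratum with a closed cone in the plane, and $\cN$ corresponds to the vertex.

By \eqref{int}, the cone is not the whole plane. Hence the local components of $\cB\setminus\cN$ are simply connected. The continuation is pulled back from $\cB\setminus\cN$, so it is trivial along the loop.
\end{proof}

\begin{lemma}\label{cont}
For fixed $T$, the function $a$ extends continuously from $M'$ to $M$. The extension takes countably many values on each fibre of $\bH$. The set $a(\bH^{-1}(\cN_T))$ lies in a countable union of $C^1$ images of manifolds of dimension at most $n-2$.
\end{lemma}

\begin{proof}
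Every $Y_h$ is Lagrangian. Indeed, over a generic position each of its sheets is a limit of averages of closed forms $\ip p{\rd x}$ from nearby level sets. So the real fibres of $\bH$ are isotropic. By Stokes' theorem, the integral of $\theta$ over a subanalytic loop in a fibre depends only on its homology class in that fibre.

Partition a compact set of values into finitely many connected subanalytic pieces over which $\bH$ is subanalytically trivial. Choose the partition compatible with $\cN_T$ and with the set of critical values. Over a piece of regular values outside $\cN_T$, and on each component of its preimage, $2\pi I_j$ equals a constant plus the integral of $\theta$ over a subanalytic family of loops. These loops have bounded length.

Let a sequence of points over such pieces converge to $m$. After passing to a subsequence, the points lie in one component, and the loops converge uniformly to a loop with subanalytic image in $\bH^{-1}(\bH(m))$. The integrals converge as well. Thus every limit value of $2\pi I_j$ at $m$ is one of finitely many constants plus a period of $\theta$ on this fibre. There are only countably many such numbers.

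The set $\bH^{-1}(\cN_T)$ has codimension at least two, so it does not locally disconnect $M$. Also $a$ is locally bounded, by \eqref{bd}. The set of limit values of $a$ at $m$ is therefore non-empty and connected. Being countable, it is a single point. This proves the first two claims.

Over each piece contained in $\cN_T$, every homology class of the fibre is represented by a subanalytic family of loops. Its period is a piecewise $C^1$ function on a set of dimension at most $n-2$. This proves the last claim.
\end{proof}

\end{document}
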